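\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Supersingular K3 surfaces and liftable dynamical systems]{Supersingular K3 surfaces and factors of liftable dynamical systems}
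\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Automorphisms of Salem degree 22 on supersingular K3 surfaces are known not to lift to characteristic zero. We prove that such an automorphism is not even a rational factor of an endomorphism of a smooth projective variety, of any dimension, which lifts to the Witt vectors. In contrast, every isogeny of an abelian variety to itself is such a factor. The proof shows that liftability descends along the factor map. It combines the Deligne--Illusie decomposition with a theory of weights coming from the difference Galois group of the derivative.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Supersingular K3 surfaces carry dynamics which no projective K3 surface in characteristic zero can reproduce. As Esnault and Oguiso observed \cite{EO}, an automorphism whose characteristic polynomial on the N\'eron--Severi lattice is a Salem polynomial of degree $22$ cannot be lifted, because the lift would have Picard number $22$. Sch\"utt constructed such automorphisms explicitly in every odd characteristic $p\equiv 2\bmod 3$ \cite{Sch}. Further examples are given in \cite{B1}, \cite{EOY}, \cite{Shi}, and they are now known to exist on all supersingular K3 surfaces in odd characteristic \cite{Yu}, \cite{B2}.

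When an object does not lift, one tries to dominate it by one that does. For varieties this is a classical problem, solved in the negative by van Dobben de Bruyn \cite{vD} with surfaces of general type. Here we treat the dynamical problem for the above automorphisms.

Let $k$ be an algebraically closed field of characteristic $p>0$. A \emph{system} $(Y,h)$ consists of a smooth projective variety $Y$ over $k$ and a surjective endomorphism $h$, which need be neither invertible nor separable. A system $(X,g)$ is a \emph{factor} of $(Y,h)$ if there is a dominant rational map
\[
\pi: Y\dashrightarrow X \quad\text{with}\quad \pi\circ h=g\circ\pi .
\]
A system \emph{lifts} to a complete discrete valuation ring $A$ with residue field $k$ if it is the special fiber of a smooth projective $A$-scheme with an endomorphism.

The Salem polynomial by itself does not prevent domination. There are automorphisms of abelian surfaces which fail to lift for exactly the same reason as above, and yet are factors of systems that lift to the Witt ring $W(k)$ (Remark \ref{rem:ab}). On K3 surfaces this does not happen.

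\begin{Theorem}
\label{thm}
Let $g$ be an automorphism of Salem degree $22$ of a supersingular K3 surface $X$. Then no power $(X,g^m)$, $m\neq 0$, is a factor of a system which lifts to $W(k)$.
\end{Theorem}

No assumption is made on the dimension of $Y$, on the separability of $\pi$, or on the singularities of its fibers. We will deduce the theorem from a descent statement, which also covers K3 surfaces of finite height and many ramified lifts.

\begin{Theorem}
\label{thm:descent}
Let $g$ be an automorphism of a K3 surface $X$ whose characteristic polynomial on $\NS(X)$ is a Salem polynomial. Suppose that $(X,g)$ is a factor of a system $(Y,h)$ which lifts to $A$. If the variety $Y$ lifts to $W_2(k)$, or if $\dim Y\leq 3$, then a Frobenius twist of $(X,g)$ lifts to $A$, as a factor of the given lift.
\end{Theorem}

The closest earlier result is the theorem in \cite{vD} that a fibration over a curve of genus at least $2$ lifts, up to Frobenius twist, along with its total space. It relies on the fundamental group, which is trivial for a K3 surface. The other standard way to descend a lift requires $R^1\pi_*\OO_Y=0$ (see \cite{LS}), and this may fail here. The difficulty is that $R^1\pi_*\OO_Y$ could contain a copy of $\Omega^1_X$, for instance through non-reduced Picard schemes of the fibers. We exclude this by attaching weights to $g$-equivariant sheaves and comparing the weights in the two filtrations of de Rham cohomology.

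The next two sections collect the geometric consequences of the hypothesis on $g$. Weights are constructed in Section \ref{s:weights} and applied in Section \ref{s:fiber}, and the theorems are proved in Section \ref{s:lift}. For ramified $A$, we have not been able to remove the last assumption of Theorem \ref{thm:descent} altogether; see Remark \ref{rem:ram}.

\section{Automorphisms of full Salem degree}
\label{s:salem}

Let $X$ be a K3 surface over $k$. We use the following standard facts, for which \cite{H} is a general reference. The surface $X$ is simply connected, and $\Pic(X)=\NS(X)$ is torsion-free. By the theorem of Rudakov and Shafarevich, together with $T_X\cong\Omega^1_X$ and Serre duality,
\begin{equation}
\label{eq:RS}
H^0(X,\Omega^1_X)=H^0(X,T_X)=H^2(X,T_X)=0.
\end{equation}

The characteristic polynomial of $g\in\Aut(X)$ on $\NS(X)$ is a product of cyclotomic polynomials and at most one (irreducible) Salem polynomial, where we allow degree $2$; see \cite[\S 3]{Sch}. We say that $g$ has \emph{full Salem degree} if there is no cyclotomic factor. This property passes to all $g^m$ with $m\neq 0$. In particular, none of these powers has a rational eigenvalue on $\NS(X)$.

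\emph{From now on $g$ has full Salem degree.} Then no curve on $X$ is periodic. Hence a proper closed subset $S\subset X$ with $g(S)\subset S$ is finite, and every $g$-invariant rational function is constant, as it has no poles. We write
\[
K=k(X),\qquad \Omega=\Omega^1_{K/k},
\]
and $F$ for the absolute Frobenius. As $F$ commutes with $g$, the automorphism $g$ acts on the bundles $F^{n*}\Omega^1_X$, and semilinearly on their generic fibers $F^{n*}\Omega$.

\begin{Lemma}
\label{lem:line}
For $n\geq 0$ and $m\geq1$, no line in $F^{n*}\Omega$ is stable under $g^m$.
\end{Lemma}

\begin{proof}
A stable line $\ell$ extends to a saturated, hence invertible, subsheaf $\mL\subset F^{n*}\Omega^1_X$. Its class is fixed by $g^m$, so $\mL\cong\OO_X$. For $n=0$ this contradicts \eqref{eq:RS}.

Let $n>0$. The quotient $F^{n*}\Omega^1_X/\mL$ is torsion-free of rank one with trivial determinant, so it embeds into $\OO_X$. The canonical connection on a Frobenius pull-back induces an $\OO_X$-linear map
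\[
\OO_X\cong \mL\longrightarrow (F^{n*}\Omega^1_X/\mL)\otimes\Omega^1_X\subset\Omega^1_X ,
\]
which vanishes by \eqref{eq:RS}. By Cartier descent \cite[Thm.~5.1]{K}, $\ell=F^*\ell'$ for a unique line $\ell'\subset F^{(n-1)*}\Omega$. By uniqueness $\ell'$ is stable under $g^m$, and we conclude by induction.
\end{proof}

For $r\geq 0$, let $X_r$ be the scheme $X$ with its structure map twisted by the automorphism of $k$ which makes $F^r:X_r\to X$ a $k$-morphism. This is a K3 surface with function field $K^{1/p^r}$, and $g$ defines an automorphism of $X_r$ of full Salem degree. We call $(X_r,g)$ a \emph{Frobenius twist} of $(X,g)$.

\begin{Lemma}
\label{lem:ext}
Let $L/K$ be a finite extension. If the action of some $g^m$, $m\geq 1$, extends to an automorphism of $L$, then $L=K^{1/p^r}$ for some $r\geq0$.
\end{Lemma}

\begin{proof}
Consider the normalization of $X$ in the separable closure of $K$ in $L$. Its branch locus is stable under $g^m$, hence finite, hence empty by purity. Since $X$ is simply connected, $L/K$ is purely inseparable.

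Choose $r$ maximal with $K^{1/p^r}\subset L$. Replacing $X$ by $X_r$, we may assume $r=0$. Suppose $L\neq K$. Since $[K^{1/p}:K]=p^2$, the field $L\cap K^{1/p}$ has degree $p$ over $K$. Thus $L^p\cap K=K^p(f)$ for some $f\in K\setminus K^p$. This field is stable under $g^m$, and the differentials of its elements span the line $K\,df\subset\Omega$. This contradicts Lemma \ref{lem:line}.
\end{proof}

\section{Factor maps}
\label{s:factor}

Let $(Y,h)$ be a system with a dominant rational map $\pi:Y\dashrightarrow X$ such that $\pi\circ h=g\circ\pi$. Note that $h$ is finite: $h^*$ is injective, hence bijective, on real divisor classes modulo numerical equivalence, so $h$ contracts no curve.

\begin{Proposition}
\label{prop:morph}
The map $\pi$ is a morphism. It factors as $F^r\circ\pi'$ for an equivariant morphism $\pi':Y\to X_r$ with $\pi'_*\OO_Y=\OO_{X_r}$.
\end{Proposition}

\begin{proof}
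Let $\hat Y$ be the normalization of the graph of $\pi$, with projections $b:\hat Y\to Y$ and $q:\hat Y\to X$. The map $h\times g$ induces a finite surjective endomorphism $\hat h$ of $\hat Y$. Let $E_1,\dots,E_s$ be the $b$-exceptional prime divisors. Since $Y$ is smooth, the class group of $\hat Y$ is
\[
b^*\Pic(Y)\oplus\Z E_1\oplus\dots\oplus\Z E_s .
\]
Each $\hat h^*E_i$ is non-zero and effective, and it is exceptional because $h$ is finite. For different $i$ these divisors have no common component. Hence $\hat h^*$ preserves $\bigoplus_i\Z E_i$ and permutes the $E_i$ up to multiples, so that a power of $\hat h^*$ acts diagonally on this group.

Composing $q^*$ with the projection gives an equivariant map $\NS(X)\otimes\Q\to\bigoplus_i\Q E_i$. It is zero, since no positive power of $g^*$ has a rational eigenvalue. So the pull-back under $q$ of an ample class comes from $Y$, and any curve contracted by $b$ is contracted by $q$. But $(b,q)$ is finite. Hence $b$ is finite and birational, i.e.\ an isomorphism.

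Let $L$ be the algebraic closure of $K$ in $k(Y)$. Then $h^*L\subset L$, with equality because $h^*K=K$ and $[L:K]<\infty$. By Lemma \ref{lem:ext}, $L=K^{1/p^r}$, so the Stein factorization of $\pi$ has the stated form.
\end{proof}

Replacing $X$ by $X_r$, \emph{we assume from now on that $\pi$ is a morphism with $\pi_*\OO_Y=\OO_X$.} The next lemma will allow us to disregard finitely many fibers.

\begin{Lemma}
\label{lem:torsion}
The sheaf $R^1\pi_*\OO_Y$ has no non-zero section with finite support.
\end{Lemma}

\begin{proof}
Fix a closed point $x\in X$ and an affine neighborhood $V$, and put $U=V\setminus\{x\}$. Let $T\subset H^1(\pi^{-1}V,\OO_Y)$ be the space of sections supported at $x$. It is finite-dimensional over $k$ and stable under Frobenius. By the Leray spectral sequence, its image in $H^1(\pi^{-1}U,\OO_Y)$ lies in the subspace
\[
H^1(U,\OO_X)=\bigoplus_{i,j>0}k\,u^{-i}v^{-j},
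\]
where $u,v$ are local parameters at $x$. In this space the Frobenius iterates of a non-zero element span an infinite-dimensional subspace. So the image of $T$ is zero, and it remains to prove that $H^1_Z(Y,\OO_Y)=0$ for $Z=\pi^{-1}(x)$.

An element of this group is given by local rational functions which are regular off $Z$ and differ by regular functions on overlaps. If the element is non-zero, these functions have a common polar divisor $D\neq0$, supported in $Z$. They define a non-zero section of $\OO_Y(D)|_E$ for each prime component $E$ of $D$. With $d=\dim Y$ and $M$ very ample on $Y$, it follows that $D.E.M^{d-2}\geq0$ for all such $E$, and therefore $D^2.M^{d-2}\geq 0$.

Now restrict to a smooth surface cut out by $d-2$ general members of $|M|$. There $D$ becomes a non-zero effective divisor. It is orthogonal to the pull-back of an ample class of $X$, which has positive square. The Hodge index theorem gives $D^2.M^{d-2}<0$, a contradiction.
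\end{proof}

\section{Difference modules and weights}
\label{s:weights}

A \emph{module} will mean a finite-dimensional $K$-vector space $M$ with an additive map $\varphi:M\to M$ such that $\varphi(am)=g^*(a)\varphi(m)$ for $a\in K$. Morphisms are $K$-linear maps commuting with $\varphi$. We call $M$ \emph{bijective} if $\varphi$ is. By the Fitting decomposition, every module is functorially the direct sum of a bijective module
\[
M^b=\bigcap_n\varphi^n(M)
\]
and a module on which $\varphi$ is nilpotent. In particular, $M\mapsto M^b$ is exact.

The module $F_*M$ has the same underlying group and operator as $M$, with $a\in K$ acting through $a^p$. Clearly $(F_*M)^b=F_*(M^b)$. The functor $F_*$ is right adjoint to $F^*$. By Lemma \ref{lem:line}, the bijective modules $F^{n*}\Omega$ are simple.

Bijective modules form a rigid abelian tensor category. The endomorphisms of its unit object are the $g$-invariant functions, that is, $k$. Forgetting $\varphi$ is a fiber functor over $K$, so the category is Tannakian over $k$. Let $\mD$ be the Tannakian subcategory generated by $\Omega$ and finitely many further bijective modules; by definition it is closed under subquotients. A Tannakian category with a tensor generator has a fiber functor over a finite extension of the base field \cite[Cor.~6.20]{D}. As $k=\bar k$, we obtain an equivalence
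\[
\mD\simeq\operatorname{Rep}_k(G)
\]
with an affine group scheme $G$ of finite type, possibly non-reduced. This is a difference Galois group. In characteristic zero, such groups have been attached to derivatives of rational maps in the study of integrability \cite{CR}.

The module $F^*M$ is the span of the $p$-th powers in $\Sym^pM$, that is, the image of $(M^{\otimes p})^{S_p}\to\Sym^pM$. This description only uses the tensor structure. Hence $\mD$ is stable under $F^*$, and on representations $F^*$ raises matrix coefficients to the $p$-th power.

\begin{Lemma}
\label{lem:SL2}
Let $V$ be the two-dimensional representation of $G$ corresponding to $\Omega$. Then the image of $G(k)$ in $\operatorname{GL}(V)$ contains $\operatorname{SL}(V)$.
\end{Lemma}

\begin{proof}
Taking commutators, we see that it suffices to prove that $G(k)$ maps onto $\operatorname{PGL}(V)$. Suppose it does not. The image is then either finite, or its identity component is a non-trivial solvable group, which fixes one or two lines. In both cases $G(k)$ permutes a finite non-empty set of lines in $V$. Their product is a line in some $\Sym^eV$, $e\geq1$, which is stable under $G(k)$.

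The matrix coefficients whose vanishing expresses the stability of this line are zero on $G(k)$, so they are nilpotent functions on $G$. Hence a sufficiently high Frobenius pull-back of the line is a subrepresentation of $G$. In other words, $\Sym^e(F^{n*}\Omega)$ contains a $g$-stable line for some $n$.

The zeros of a binary form spanning this line are finitely many closed points of the projective line $\operatorname{Proj}\Sym(F^{n*}\Omega)$ over $K$. They are permuted by $g$, so some $g^m$ fixes one of them. If $L$ is its residue field, then $g^m$ acts on $L$ and stabilizes a line in $L\otimes_KF^{n*}\Omega$. By Lemma \ref{lem:ext}, $L=K^{1/p^r}$, and the isomorphism $L\to K$, $a\mapsto a^{p^r}$, identifies this space equivariantly with $F^{(n+r)*}\Omega$. This contradicts Lemma \ref{lem:line}.
\end{proof}

The reduced identity component of the preimage of the diagonal torus of $\operatorname{SL}(V)$ surjects onto that torus, and so do its maximal tori. We can therefore fix a cocharacter $\nu:\mathbb G_m\to G$ with weights $\pm N$ on $V$, for some $N>0$. We define the \emph{weight} of $M\in\mD$ by
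\[
w(M)=\frac1N\,\big(\text{largest weight of $\nu$ on the representation of $M$}\big),
\]
and $w(0)=-\infty$.

\begin{Proposition}
\label{prop:w}
The weight has the following properties.
\begin{enumerate}[\rm(i)]
\item If $0\to M'\to M\to M''\to0$ is exact in $\mD$, then $w(M)=\max\{w(M'),w(M'')\}$.
\item $w(\Omega)=1$ and $w(\wedge^2\Omega)=0$.
\item $w(F^*M)=p\,w(M)$.
\item If $M$ and $F_*M$ lie in $\mD$, then $p\,w(F_*M)=w(M)+p-1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The first three properties follow from the construction. For (iv) we use the canonical filtration of
\[
F^*F_*M=K\otimes_{K^p}M,
\]
which is familiar from the study of Frobenius direct images (see \cite{Sun}). Let $I$ be the kernel of the multiplication $K\otimes_{K^p}K\to K$. A $p$-basis of $K$ gives
\[
K\otimes_{K^p}K=K[s,t]/(s^p,t^p),\qquad I=(s,t),\qquad I/I^2=\Omega .
\]
Since $K\otimes_{K^p}M$ is free over this ring, the powers of $I$ filter it by submodules with graded pieces $T^i\otimes M$. Here $T^i=I^i/I^{i+1}$ is the degree $i$ part of the quotient of $\Sym\Omega$ by the ideal generated by $F^*\Omega\subset\Sym^p\Omega$. The weights of $\nu$ on $\bigoplus_iT^i$ are the numbers $N(a-b)$ with $0\leq a,b\leq p-1$. Hence $w(F^*F_*M)=w(M)+p-1$, and (iv) follows from (iii).
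\end{proof}

Thus $F^*$ multiplies weights by $p$, while $F_*$ moves them towards $1$.

\section{Cohomology of the generic fiber}
\label{s:fiber}

Let $Y_\eta=Y\times_X\Spec K$. This scheme is regular and projective over $K$, with $H^0(Y_\eta,\OO)=K$. It need not be smooth, or even geometrically reduced, over $K$. We therefore use absolute differentials, restricting the de Rham complex $\Omega^\bullet_Y$ of $Y/k$ to $Y_\eta$. The complex $F_*\Omega^\bullet_Y$ is $\OO_Y$-linear with coherent terms, so
\[
R=H^1(Y_\eta,\OO),\qquad P=H^0(Y_\eta,\Omega^1_Y),\qquad \mH=\mathbb H^1(Y_\eta,F_*\Omega^\bullet_Y)
\]
are finite-dimensional over $K$. Pull-back by $h$ makes them modules. It commutes with $d$ and with the Cartier operator $C$, so all linear maps between them below are morphisms of modules.

By the Cartier isomorphism \cite[Thm.~7.2]{K}, the cohomology sheaves of $F_*\Omega^\bullet_Y$ in degrees $0$ and $1$ are $\OO_Y$ and $\Omega^1_Y$. This gives an exact sequence
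\begin{equation}
\label{eq:conj}
0\longrightarrow R\longrightarrow\mH\longrightarrow P\stackrel{\delta}{\longrightarrow}H^2(Y_\eta,\OO).
\end{equation}
The Hodge filtration gives a second exact sequence
\begin{equation}
\label{eq:hodge}
0\longrightarrow P_{\rm cl}/dK\longrightarrow\mH\longrightarrow F_*R,
\end{equation}
where $P_{\rm cl}\subset F_*P$ is the submodule of closed forms.

\begin{Lemma}
\label{lem:delta}
If $Y$ lifts to $W_2(k)$, or if $\dim Y\leq3$, then $\delta=0$.
\end{Lemma}

\begin{proof}
In the first case $\tau_{\leq1}F_*\Omega^\bullet_Y$ splits as $\OO_Y\oplus\Omega^1_Y[-1]$ in the derived category of $\OO_Y$-modules, by Deligne and Illusie \cite[Thm.~2.1]{DI}. This holds for every $p$ and in every dimension. Restricting the splitting to $Y_\eta$ gives $\delta=0$. In the second case $\dim Y_\eta\leq1$, so the target of $\delta$ is zero.
\end{proof}

Note that the splitting is not required to be compatible with $h$. We come to the central step.

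\begin{Proposition}
\label{prop:key}
If $\delta=0$, then every morphism of modules $\Omega\to R$ is zero.
\end{Proposition}

\begin{proof}
We first show that $\pi^*:\Omega\to P$ is injective. Otherwise it vanishes, as $\Omega$ is simple. Then every element of $K$ is a $p$-th power in $k(Y)$, although $K$ is algebraically closed in $k(Y)$. So we may regard $\Omega$ as a submodule of $P^b$. (Here only linear independence over $K$ is claimed; $\pi$ may well be inseparable.)

Apply Section \ref{s:weights} to the category $\mD$ generated by
\[
\Omega,\quad R^b,\quad P^b,\quad \mH^b,\quad F_*R^b,\quad F_*P^b ,
\]
and put $w_0=\max\{w(R^b),w(P^b)\}$. Take bijective parts in \eqref{eq:conj} and \eqref{eq:hodge}, and use Proposition \ref{prop:w}. Since $\delta=0$, the first sequence gives $w(\mH^b)=w_0$. The second one then gives
\[
p\,w_0\;\leq\;\max\{p\,w(F_*P^b),\,p\,w(F_*R^b)\}\;=\;w_0+p-1 .
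\]
Hence $w_0\leq1$. We deduce that
\begin{equation}
\label{eq:van}
\Hom(\Omega,F_*M)=0\qquad\text{for } M=R,\;\; P/\Omega,\;\; \wedge^2\Omega .
\end{equation}
Indeed, such a morphism is adjoint to a morphism $F^*\Omega\to M$, whose image lies in $M^b$. The module $F^*\Omega$ is simple of weight $p$, whereas $w(M^b)\leq1$. So the morphism is zero.

Now suppose that there is a non-zero morphism $\Omega\to R$. Its image is a submodule $S\cong\Omega$. Let $B\subset F_*\Omega^1_Y$ be the sheaf of locally exact forms. The sequence $0\to\OO_Y\to F_*\OO_Y\to B\to0$ yields an exact sequence
\[
0\longrightarrow dK\longrightarrow H^0(Y_\eta,B)\longrightarrow R\longrightarrow F_*R .
\]
We apply \eqref{eq:van} three times.

First, $S$ maps to zero in $F_*R$. Hence $S=\tilde S/dK$ for a submodule $\tilde S\subset H^0(Y_\eta,B)\subset F_*P$ containing $dK$.

Second, since $dK\subset F_*\Omega$, the inclusion of $\tilde S$ induces a morphism $S\to F_*(P/\Omega)$. It vanishes, so $\tilde S\subset F_*\Omega$.

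Third, the exterior derivative induces a morphism $S\to F_*(\wedge^2\Omega)$. It vanishes too, so $\tilde S$ consists of closed forms in $\Omega$.

Let $\alpha\in\tilde S$. Its pull-back to $Y_\eta$ is locally exact, so $\pi^*C(\alpha)=C(\pi^*\alpha)=0$. By the injectivity of $\pi^*$ we get $C(\alpha)=0$, which means $\alpha\in dK$. Thus $S=0$, a contradiction.
\end{proof}

\section{Lifting the factor}
\label{s:lift}

\subsection*{Proof of Theorem \ref{thm:descent}}

We keep the reduction to $\pi_*\OO_Y=\OO_X$ made after Proposition \ref{prop:morph}; this is where the Frobenius twist enters. Let $(\mY,\tilde h)$ be the given lift, let $\varpi$ be a uniformizer of $A$, and let $(\mY_n,h_n)$ be the reduction to $A_n=A/\varpi^{n+1}$. We construct compatible smooth lifts $\mX_n$ of $X$ to $A_n$, together with lifts $g_n$ and $\pi_n$ satisfying $\pi_n\circ h_n=g_n\circ\pi_n$.

Suppose this is done for $n$. By \eqref{eq:RS} there is a smooth lift $\mX_{n+1}$ of $\mX_n$. The obstructions to extending $\pi_n$ and $g_n$ are classes
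\[
o(\pi)\in H^1(Y,\pi^*T_X),\qquad o(g)\in H^1(X,g^*T_X),
\]
represented by the differences of local extensions. Since $h_n$ extends, computing the obstruction for $\pi_n\circ h_n=g_n\circ\pi_n$ in two ways gives
\begin{equation}
\label{eq:chain}
h^*o(\pi)=dg\,(o(\pi))+\pi^*o(g)\qquad\text{in } H^1(Y,\pi^*g^*T_X).
\end{equation}
The Leray spectral sequence provides an exact sequence
\begin{equation}
\label{eq:leray}
0\to H^1(X,T_X)\to H^1(Y,\pi^*T_X)\to\Hom_{\OO_X}(\Omega^1_X,R^1\pi_*\OO_Y).
\end{equation}
Let $\xi:\Omega^1_X\to R^1\pi_*\OO_Y$ be the image of $o(\pi)$. The class $\pi^*o(g)$ vanishes locally on $X$, so \eqref{eq:chain} shows that
\begin{equation}
\label{eq:xi}
h^*\xi(\alpha)=\xi(g^*\alpha)
\end{equation}
for all local $1$-forms $\alpha$. At the generic point, $\xi$ is therefore a morphism of modules $\Omega\to R$. It is zero by Lemma \ref{lem:delta} and Proposition \ref{prop:key}. So the support of $\xi$ is a proper closed subset of $X$. By \eqref{eq:xi}, if $\xi$ vanishes on an open set $U$, then it vanishes on $g^{-1}U$. Hence $g$ maps the support into itself, and the support is finite. Lemma \ref{lem:torsion} now gives $\xi=0$.

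By \eqref{eq:leray}, the class $o(\pi)$ comes from $H^1(X,T_X)$. Changing $\mX_{n+1}$ by a class $\theta\in H^1(X,T_X)$ changes $o(\pi)$ by $\pi^*\theta$, up to sign. So we may arrange that $o(\pi)=0$, and we choose an extension $\pi_{n+1}$. For this choice of $\mX_{n+1}$, equation \eqref{eq:chain} reads $\pi^*o(g)=0$. Since $\pi^*$ is injective on $H^1$, the automorphism $g_n$ extends to some $g_{n+1}$. The two morphisms $\pi_{n+1}\circ h_{n+1}$ and $g_{n+1}\circ\pi_{n+1}$ differ by an element of
\[
H^0(Y,\pi^*g^*T_X)\cong H^0(X,T_X)=0 .
\]
This completes the induction.

It remains to algebraize. Let $\mL$ be a relatively ample line bundle on $\mY$, with restrictions $\mL_n$ to $\mY_n$. The morphism $\pi_n$ is proper, and it is a local complete intersection because $\mY_n$ and $\mX_n$ are smooth over $A_n$. Hence the complexes $R\pi_{n*}\mL_n^{m}$ are perfect. By flatness over $A_n$ they are compatible as $n$ varies, so their determinants define a line bundle on the formal scheme $(\mX_n)_n$. Let $H$ be ample on $X$ and $d=\dim Y$. By Grothendieck--Riemann--Roch,
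\[
c_1(R\pi_*\mL_0^m).H=\frac{m^{d-1}}{(d-1)!}\,(\mL_0^{d-1}.\pi^*H)+O(m^{d-2}),
\]
which is positive for large $m$.

So the subgroup $\Lambda\subset\NS(X)$ of classes which extend to the formal scheme is non-zero. It is stable under $g^*$, because $g$ extends. As the characteristic polynomial of $g^*$ is irreducible,
\begin{equation}
\label{eq:index}
\Lambda \text{ has finite index in } \NS(X).
\end{equation}
In particular, $\Lambda$ contains an ample class. By Grothendieck's existence theorem, the formal scheme is the completion of a smooth projective $A$-scheme $\mX$. The morphisms $g_n$ and $\pi_n$, and the line bundles in $\Lambda$, are then algebraizable as well. \qed

\subsection*{Proof of Theorem \ref{thm}}

Every $g^m$ with $m\neq0$ has Salem degree $22$, so we may take $m=1$. Suppose that $(X,g)$ is a factor of a system $(Y,h)$ which lifts to $W(k)$. Then $Y$ lifts to $W_2(k)$, and the above proof applies. It produces a smooth projective lift $\mX$ of a Frobenius twist of $X$. By \eqref{eq:index}, a non-degenerate lattice of rank $22$ of line bundles extends to $\mX$. The geometric generic fiber of $\mX$ is thus a K3 surface in characteristic zero with Picard number at least $22$. This exceeds $h^{1,1}=20$. \qed

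\begin{Remark}
\label{rem:ab}
Abelian varieties behave in the opposite way. Let $\alpha:B\to B$ be an isogeny of an abelian variety, with characteristic polynomial $f\in\Z[x]$. Choose a surjective homomorphism $j:J\to B$ from a Jacobian. Let $Y=J\otimes_\Z\Z[x]/(f)\cong J^{\deg f}$, let $h$ be multiplication by $x$, and put
\[
\pi\Big(\sum y_i\otimes x^i\Big)=\sum\alpha^ij(y_i).
\]
Then $(B,\alpha)$ is a factor of $(Y,h)$. The latter lifts to $W(k)$, since $J$ does and $h$ is an integer matrix. Consequently the maps induced by isogenies on Kummer surfaces are factors of liftable systems too. In particular, a hypothesis on the action on $\NS(X)$ is needed in Theorem \ref{thm}.

This construction applies to systems which do not lift themselves. Let $f=x^4-x+1$, and let $p$ be a prime modulo which $f$ is irreducible, such as $2$ or $7$. The field $\Q[x]/(f)$ is totally imaginary and $p$ is inert in it. So it splits the quaternion algebra ramified at $p$ and $\infty$, and embeds into the endomorphism algebra of a supersingular abelian surface. After an isogeny, $x$ acts as an automorphism $\alpha$. Its characteristic polynomial on $H^2$ is the Salem polynomial
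\[
x^6-x^4-x^3-x^2+1
\]
(compare \cite{Min}). There is no projective lift to characteristic zero, since the N\'eron--Severi group of such a lift would span a stable subspace of dimension between $1$ and $4$.
\end{Remark}

\begin{Remark}
\label{rem:ram}
The last assumption of Theorem \ref{thm:descent} was only used to ensure $\delta=0$. Hence an automorphism of Salem degree $22$ is not a factor of a system $(Y,h)$ lifting to any $A$ of characteristic zero, however ramified, as long as $Y$ lifts to $W_2(k)$ or $H^2(Y_\eta,\OO)=0$. The case left open is that of a ramified lift with $\dim Y\geq4$ and $\delta\neq0$.
\end{Remark}

\end{document}
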